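\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\De}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\E}[1]{\mathsf E\left[#1\right]}
\newcommand{\var}[1]{\mathsf{Var}\left(#1\right)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Thick points via Gronwall's inequality]
{Thick points for Gaussian cut-offs via Gronwall's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $a$-thick points of a log-correlated Gaussian field in $\R^d$ form a set of
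Hausdorff dimension $d-a^2/2$. Cipriani and Hazra established this for a general
class of cut-offs. In this article we give a short, self-contained proof of their
result under fewer assumptions. For the lower bound we differentiate the moments
of the chaos measure in the variance and apply Gronwall's inequality. This one
estimate gives both the non-degeneracy and the dimension bound in the whole
subcritical range, with no truncation, iteration or comparison with another
model. The upper bound and a comparison of different cut-offs follow from one
chaining estimate.
\end{abstract}

\maketitle

\section{Introduction}

Consider a centered Gaussian field on an open set $D\subseteq\R^d$ whose
covariance diverges like $\log(1/\|x-y\|)$ on the diagonal, for instance the
planar Gaussian free field (GFF). Such a field has no pointwise values, and one
studies it through cut-offs $X_\eps(x)$ of variance about $\log(1/\eps)$. The
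places where the cut-off stays exceptionally large are the thick points
\begin{equation}\label{eq:thick}
T(a)=\left\{x\in D:\ \lim_{\eps\to0}\frac{X_\eps(x)}{\var{X_\eps(x)}}=a\right\},
\qquad a\ge0.
\end{equation}
They carry the Gaussian multiplicative chaos of Kahane \cite{Kah}, the limit of
the measures
\begin{equation}\label{eq:gmc}
\exp\left(aX_\eps(x)-\frac{a^2}{2}\var{X_\eps(x)}\right)\De x .
\end{equation}

The lower bound in the formula $\dim_H T(a)=d-a^2/2$ goes back to \cite{Kah}. Hu,
Miller and Peres \cite{HMP} proved the formula for circle averages of the planar
GFF, and Cipriani and Hazra \cite[Theorems 2.1 and 2.2]{CH} proved it under
general conditions on the covariance of the cut-off. See Rhodes and Vargas
\cite{RV} for a survey.

The difficult half is the lower bound. The second moment of \eqref{eq:gmc} gives
only the exponent $d-a^2$, and there are three established ways to do better.
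The one in \cite{CH}, due to Kahane, uses rooted measures to improve the exponent
for small $a$. It then splits the field into independent pieces and builds one
chaos on top of another. The elementary method of Berestycki \cite{Ber} (see Aru
\cite[Section 2]{Aru} for the application to dimension) discards the points that
cross a barrier and estimates the second moment of the rest by a two-point change
of measure. It uses two-sided estimates on the covariance between different
scales, which are not among the hypotheses of \cite{CH}. Finally, one can bound
moments of order $p>1$ for a self-similar model, such as the cascades of Kahane
and Peyri\`ere \cite{KP}, and transfer them by Kahane's convexity inequality.

In this article we replace these arguments by a differential inequality. Put
$t=a^2$, and let $f_B(t)$ be the $p$-th moment of the mass that \eqref{eq:gmc}
gives to a dyadic cube $B$ of side $\ell_B$. For $1<p\le2$, one Gaussian
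integration by parts and an upper bound on the covariance give
\[
f_B'\le\frac{p(p-1)}2\,\log\frac1{\ell_B}\;f_B+K\sum_{A\subseteq B}f_A .
\]
This system is closed and linear, so Gronwall's inequality applies to a weighted
sum of the $f_B$. The argument looks at one cut-off at a time and makes no
distinction between $a^2<d$ and $d\le a^2<2d$. As a result, two of the hypotheses
of \cite{CH} are not needed.

The resulting moment bound is known in substance (see \cite[Section 2]{RV}). What
we believe to be new is this proof of it, whose ingredients have the following
sources. The formula for $f_B'$ is the computation behind Kahane's convexity
inequality. Increasing $t$ gradually is an infinitesimal form of his iteration,
and the variance also serves as a time parameter in the work of Alberts and
Rifkind \cite{AR} on cascades. Time-dependent exponential weights are a familiar
device in PDE, see for example Foias and Temam \cite{FT}. The zero--one law and
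the exponential tilt used to finish the proof are standard \cite{Kah,RV}. Our
upper bound is the first moment count of \cite{HMP,CH}, with L\'evy's chaining
argument in place of their refined Kolmogorov criterion. The same chaining
compares different cut-offs, a question treated in \cite{CH} and, for mollifiers,
by Ambrose \cite{Amb}.

The article is organized as follows. Section~\ref{sec:setting} describes the
cut-offs and states the results. Section~\ref{sec:examples} contains two
examples. The proofs are in Section~\ref{sec:proofs} and do not depend on the
examples.

\section{Cut-offs and their thick points}\label{sec:setting}

\subsection{Cut-offs and notation}

Throughout, $d\ge1$ and $D\subseteq\R^d$ is open and non-empty. A cut-off is a
centered Gaussian process, indexed either by $(x,\eps)\in D\times(0,1]$ or by
$x\in D$ and an integer $n\ge1$; one should think of $\eps=\e^{-n}$. We always
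work with continuous versions. Under condition (A) below, such a version exists
by Kolmogorov's criterion.

We write $Q=[0,1]^d$. The family of closed dyadic subcubes of $Q$ of side $2^{-N}$
is $\cD_N$, and $\cD=\bigcup_{N\ge0}\cD_N$. A cube $B\in\cD$ has side $\ell_B$ and
lowest corner $x_B$. The $s$-dimensional Hausdorff measure is $\mathcal H^s$, and
$\dim_H\emptyset=0$. Constants $C$ may change from line to line.

\subsection{Main results}

We keep the labels that the conditions have in \cite{CH}.

\begin{theorem}\label{thm:upper}
Let $X_\eps(x)$ be a cut-off such that
\begin{enumerate}
\item[(A)] for each compact $F\subset D$ there is a constant $C$ with
\[
\E{(X_\eps(x)-X_\eta(y))^2}\le C\,\frac{\|x-y\|+|\eps-\eta|}{\eps\wedge\eta},
\qquad x,y\in F,\quad \eps,\eta\in(0,1];
\]
\item[(B)] for each $x\in D$, $\var{X_\eps(x)}\sim\log(1/\eps)$ as $\eps\to0$.
\end{enumerate}
Put
\[
T_\ge(a)=\left\{x\in D:\ \limsup_{\eps\to0}
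\frac{X_\eps(x)}{\var{X_\eps(x)}}\ge a\right\}.
\]
If $0\le a\le\sqrt{2d}$, then $\dim_H T_\ge(a)\le d-a^2/2$ almost surely. If
$a>\sqrt{2d}$, then $T_\ge(a)$ is almost surely empty.
\end{theorem}

This contains Theorem 2.1 and Corollary 2.1 of \cite{CH}. The idea is that, by
(A), the cut-off at scale $2^{-N}$ is constant on each cube of $\cD_N$ up to an
error $\mathrm O(\sqrt N)$. It is then enough to count the cubes on which it is
high. We turn to the matching lower bound.

\begin{theorem}\label{thm:lower}
Let $X_n(x)$ be a continuous cut-off, and put $q_n(x,y)=\E{X_n(x)X_n(y)}$. Assume
that, on some closed cube with non-empty interior contained in $D$,
\begin{enumerate}
\item[(C)] there is a constant $H$ with $q_n(x,y)\le\log\dfrac1{\|x-y\|}+H$ for
all $n$ and all $x\ne y$;
\item[(D)] $X_n=Y_1+\dots+Y_n$ with independent fields $Y_k$, and
$q_n(x,x)\sim n$ for each $x$.
\end{enumerate}
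Then for $a\ge0$ the set $T(a)=\{x\in D:\ X_n(x)/n\to a\}$ almost surely satisfies
$\dim_H T(a)\ge d-a^2/2$.
\end{theorem}

\begin{remark}\label{rem:hyp}
In \cite[Theorem 2.2]{CH} the decomposition in (D) is written for the covariance
kernels; it is used there, as here, in the sense of independent increments. That
theorem has two further hypotheses. One is $\var{Y_k(x)}\le c_k$ with
$\sum_k c_k/k^2<\infty$. The other is
\begin{equation}\label{eq:extra}
q_k(x,y)-q_N(x,y)\le\log\frac1{\|x-y\|}-N+C'
\quad\text{for }\|x-y\|\le\e^{-N},\ k\ge k_0(N).
\end{equation}
We use neither.
\end{remark}

The proof rests on Claim~\ref{cl:energy}, which bounds a dyadic energy of the
measures \eqref{eq:gmc} in terms of $H$. The term of the energy that belongs to
the largest cube keeps the mass from vanishing. The other terms keep it from
concentrating on a small set. Together the two theorems give the dimension
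formula.

\begin{corollary}\label{cor:dim}
Suppose that $X_\eps$ satisfies {\rm(A)} and {\rm(B)}, and that the sequence
$X_{\e^{-n}}$ satisfies {\rm(C)} and {\rm(D)}. For $0\le a\le\sqrt{2d}$, the set
\eqref{eq:thick} has Hausdorff dimension $d-a^2/2$ almost surely.
\end{corollary}

The last result, a by-product of the upper bound, carries the formula from one
cut-off to another.

\begin{theorem}\label{thm:comparison}
Let $X_\eps$ and $\widetilde X_\eps$ be jointly Gaussian cut-offs satisfying
{\rm(B)}. Assume that
\begin{enumerate}
\item[(E)] $Z_\eps=X_\eps-\widetilde X_\eps$ satisfies {\rm(A)}, and
$\sup_{x,\eps}\E{Z_\eps(x)^2}<\infty$.
\end{enumerate}
Then almost surely the two cut-offs have the same $a$-thick points for every $a$.
\end{theorem}

\begin{remark}
Theorem 2.3 of \cite{CH} assumes (A) for $Z$ only when $\eps=\eta$, although its
proof uses a modulus of continuity in both variables. Some regularity in $\eps$ is
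necessary. Take $X$ as in Subsection~\ref{subsec:integral} and
$Z_\eps(x)=\eps\,U(\exp(\eps^{-4}))$, where $U$ is an independent stationary
Ornstein--Uhlenbeck process of variance one. Then $Z_\eps$ is constant in $x$ and
tends to $0$ in $L^2$. By the law of the iterated logarithm,
$\limsup_{\eps\to0}\eps|Z_\eps|=\sqrt2$. Theorem~\ref{thm:upper}, applied to
$\pm X$, gives $X_\eps(x)=\mathrm O(\log(1/\eps))$ at every $x$. Hence the sets
\eqref{eq:thick} of $X-Z$ are all empty.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Integral cut-off for the massive field}\label{subsec:integral}

This is one of the examples of \cite{CH}. For $m>0$ let
\[
\E{X_\eps(x)X_\eta(y)}=\int_1^{1/(\eps\vee\eta)}\rho(u(x-y))\frac{\De u}u,
\qquad
\rho(z)=\frac12\int_0^\infty\e^{-\frac{m^2\|z\|^2}{2v}-\frac v2}\,\De v .
\]
The increments in $\eps$ are independent and $\rho(0)=1$, so (B) and (D) hold.
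From $1-\e^{-s}\le s^{1/2}$ we get $1-\rho(z)\le C\|z\|$. Thus spatial increments
have variance at most $C\|x-y\|/\eps$. Increments in $\eps$ have variance
$|\log(\eps/\eta)|$, and (A) follows. From $\e^{-s}\le s^{-1/2}$ we get
$\rho(z)\le1\wedge(C/\|z\|)$. Splitting the integral at $u=1/\|x-y\|$ gives (C) on
every cube. So Corollary~\ref{cor:dim} applies.

\subsection{Adding the scales in a different order}

In the previous example put $Y_j=X_{\e^{-j}}-X_{\e^{-j+1}}$. These fields have
variance one and non-negative covariances. Therefore $\sum_{k\le n}Y_{\tau(k)}$
satisfies (C) and (D) for every permutation $\tau$ of the positive integers, and
Theorem~\ref{thm:lower} applies. On the other hand, if $\|x-y\|=\e^{-N}$ then
$\E{Y_j(x)Y_j(y)}\ge c>0$ for all $j\le N$, so that
\[
\lim_{k\to\infty}\bigl(q_k(x,y)-q_N(x,y)\bigr)
\ge c\,\#\{j\le N:\ \tau^{-1}(j)>N\}.
\]
This is unbounded in $N$ when $\tau$ reverses each block
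$\{2^i+1,\dots,2^{i+1}\}$, and then \eqref{eq:extra} fails.

\section{Proof of the main results}\label{sec:proofs}

Translating and dilating the variable $x$ changes only the constants in our
hypotheses, and $D$ is a countable union of closed cubes. We may therefore work
on $Q=[0,1]^d$ throughout, and take $H\ge0$.

\subsection{Proof of Theorem~\ref{thm:upper}}

For $B\in\cD_N$ write $X_B=X_{2^{-N}}(x_B)$.

\begin{claim}\label{cl:osc}
Under {\rm(A)} there is an almost surely finite $\Lambda$ such that
\[
|X_\eps(x)-X_B|\le\Lambda\sqrt N\qquad
\text{for all }N\ge1,\ B\in\cD_N,\ x\in B,\ \eps\in[2^{-N},2^{-N+1}].
\]
\end{claim}

\begin{proof}
For $j\ge0$ let $\Gamma_{N,j}$ be the set of points of $Q\times[2^{-N},2^{-N+1}]$
whose coordinates are multiples of $2^{-N-j}$. Call two of them adjacent if their
$\ell^\infty$ distance is $2^{-N-j}$. There are at most $C2^{(d+1)(N+j)}$ adjacent
pairs, and the increment of $X$ over each has variance at most $C2^{-j}$. The
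probability that one of these increments exceeds $\lambda2^{-j/2}\sqrt{N+j}$ in
absolute value is thus at most $C2^{(d+1)(N+j)}\e^{-\lambda^2(N+j)/C}$. For large
$\lambda$ this is summable over $(N,j)$. By Borel--Cantelli, the bound holds for
all $N$, all $j$ and all adjacent pairs once $\lambda$ is replaced by a finite
random $\Lambda'$.

Let $z_j$ be the point $(x,\eps)$ with its coordinates rounded down to multiples
of $2^{-N-j}$, and let $z_{-1}=(x_B,2^{-N})$. Then $z_{j-1}$ and $z_j$ are equal
or adjacent in $\Gamma_{N,j}$, and $z_j\to(x,\eps)$. By continuity,
$|X_\eps(x)-X_B|\le\Lambda'\sum_{j\ge0}2^{-j/2}\sqrt{N+j}\le C\Lambda'\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case $a=0$ is trivial. Fix $0<b<a$ and let
\[
\cA_N=\left\{B\in\cD_N:\ X_B>b\sqrt{\var{X_B}\,N\log2}\right\}.
\]
The Gaussian tail bound gives $\E{\#\cA_N}\le2^{N(d-b^2/2)}$. So for each
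$s>d-b^2/2$,
\begin{equation}\label{eq:count}
\sum_N2^{-sN}\,\#\cA_N<\infty\qquad\text{almost surely.}
\end{equation}
For $x,\eps,B$ as in Claim~\ref{cl:osc}, the standard deviations of $X_B$ and
$X_\eps(x)$ differ by at most $C$, by (A). Hence, by (B), $\var{X_B}\sim N\log2$
along the cubes containing a fixed $x$. The claim now shows that every point of
$T_\ge(a)$ lies in a cube of $\cA_N$ for infinitely many $N$.

If $a\le\sqrt{2d}$, then \eqref{eq:count} gives $\mathcal H^s(T_\ge(a))=0$, and we
let $b\uparrow a$ and $s\downarrow d-a^2/2$ along sequences. If $a>\sqrt{2d}$,
take $b>\sqrt{2d}$ and $s=0$. Then $\cA_N$ is empty for large $N$, so $T_\ge(a)$
is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume $a^2<2d$. Fix $0<\beta<d-a^2/2$, and choose $p\in(1,2]$ with
\[
\beta_0:=\beta+\frac{pa^2}2<d .
\]
Define the dyadic energy of a measure $\nu$ on $Q$ by
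\[
I(\nu)=\sum_{B\in\cD}\ell_B^{-(p-1)\beta}\,\nu(B)^p .
\]

\begin{claim}\label{cl:energy}
Let $X$ be a continuous centered Gaussian field on $Q$ whose covariance satisfies
$q(x,y)\le\log(1/\|x-y\|)+H$ for $x\ne y$. Put
\[
M_t(\De x)=w_t(x)\,\De x,\qquad
w_t(x)=\exp\left(\sqrt t\,X(x)-\frac t2\,q(x,x)\right).
\]
Then $\E{I(M_{a^2})}$ is at most a finite constant depending only on
$d,H,a,\beta,p$.
\end{claim}

\begin{proof}
Let $f_B(t)=\E{M_t(B)^p}$ and $\kappa=p(p-1)/2\le1$.

\smallskip\noindent
{\bf Step 1 (the derivative).}
The kernel $q$ is continuous, and by Fernique's theorem
$\E{\e^{c\sup_Q|X|}}<\infty$ for every $c$. For fixed $B$, the integrands in this
step are bounded by $C\e^{C\sup_Q|X|}$, locally uniformly in $t$. So $f_B$ is
continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, with
\[
f_B'(t)=\frac p2\int_B
\E{\left(\frac{X(x)}{\sqrt t}-q(x,x)\right)w_t(x)\,M_t(B)^{p-1}}\De x .
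\]
Fix $x$ with $q(x,x)>0$; at the other points $q(x,\cdot)=0$ and the integrand
vanishes. The field $X$ is the sum of $X(x)\,q(x,\cdot)/q(x,x)$ and a field
independent of $X(x)$. Apply the identity
$\E{\xi F(\xi)}=\var{\xi}\E{F'(\xi)}$ to the Gaussian variable $\xi=X(x)$, noting
that $\var\xi\,\partial_\xi w_t(y)=\sqrt t\,q(x,y)\,w_t(y)$. The derivative of the
factor $w_t(x)$ cancels the term $-q(x,x)$, and that of $M_t(B)^{p-1}$ leaves
\begin{equation}\label{eq:derivative}
f_B'(t)=\kappa\,\E{M_t(B)^{p-2}\iint_{B\times B}q(x,y)\,M_t(\De x)\,M_t(\De y)}.
\end{equation}

\smallskip\noindent
{\bf Step 2 (closing the system).}
Let $B\in\cD_N$, and let $x\ne y$ be points of $B$ lying on no face of a dyadic
cube. Let $m=m(x,y)\ge1$ be the number of levels $j\ge N$ at which the cubes of
$\cD_j$ containing $x$ and $y$ intersect. At level $N+m$ these cubes are
disjoint, so $\|x-y\|\ge2^{-N-m}$ and
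\[
q(x,y)\le\log\frac1{\ell_B}+(H+\log2)\,m(x,y).
\]
The integral of $m$ over $B\times B$ against $M_t\otimes M_t$ is the sum of
$M_t(A)M_t(A')$ over ordered pairs of intersecting dyadic cubes $A,A'\subseteq B$
of equal size. A cube meets at most $3^d$ cubes of its own size, so by
$uv\le(u^2+v^2)/2$ this sum is at most $3^d\sum_{A\subseteq B}M_t(A)^2$. Moreover,
since $p\le2$,
\[
M_t(B)^{p-2}M_t(A)^2\le M_t(A)^p\qquad\text{for }A\subseteq B.
\]
With $K=3^d(H+\log2)$, formula \eqref{eq:derivative} therefore gives
\begin{equation}\label{eq:system}
f_B'\le\kappa\,\log\frac1{\ell_B}\;f_B+K\sum_{A\in\cD,\ A\subseteq B}f_A .
\end{equation}

\smallskip\noindent
{\bf Step 3 (Gronwall's inequality).}
For $0\le t\le a^2$ put
\[
\beta_t=\beta_0-\frac{pt}2\in[\beta,\beta_0],\qquad
g_B(t)=\ell_B^{-(p-1)\beta_t}f_B(t),\qquad
\Phi(t)=\sum_{B\in\cD}g_B(t).
\]
Then $\Phi(a^2)=\E{I(M_{a^2})}$, and
$\Phi(0)=\sum_{N\ge0}2^{-N(p-1)(d-\beta_0)}<\infty$. Jensen's inequality gives
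$f_B(t)\le\e^{\kappa t\max q}f_B(0)$, so $\Phi$ is bounded on $[0,a^2]$. The
derivative of the weight in $g_B$ cancels the first term on the right of
\eqref{eq:system}. As $\beta_t\ge\beta$, what remains is
\[
g_B'\le K\sum_{A\subseteq B}\left(\frac{\ell_A}{\ell_B}\right)^{(p-1)\beta}g_A .
\]
Integrate in $t$ and sum over $B$. Each $A$ is contained in at most one cube of
each level, so
\[
\Phi(t)\le\Phi(0)+L\int_0^t\Phi(s)\,\De s,\qquad
L=\frac K{1-2^{-(p-1)\beta}} .
\]
Gronwall's inequality gives $\Phi(a^2)\le\Phi(0)\,\e^{La^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu_n(\De x)=\exp\bigl(aX_n(x)-\frac{a^2}2q_n(x,x)\bigr)\De x$ on $Q$. By (C)
and Claim~\ref{cl:energy}, $\sup_n\E{I(\mu_n)}<\infty$.

\smallskip\noindent
{\bf Step 1 (the mass survives).}
By (D), $\mu_n(Q)$ is a martingale. It is bounded in $L^p$ because
$\mu_n(Q)^p\le I(\mu_n)$, so it converges almost surely to a limit $W$ of mean
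one. The fields $Y_1,\dots,Y_k$ contribute to the density of $\mu_n$, $n\ge k$, a
fixed positive continuous factor on $Q$. Thus $\{W>0\}$ is a tail event, and $W>0$
almost surely.

\smallskip\noindent
{\bf Step 2 (it sits on the thick points).}
Consider the relatively open sets
\[
U_k=\left\{x\in Q:\ |X_k(x)-a\,q_k(x,x)|>k^{1/4}\,q_k(x,x)^{1/2}\right\}.
\]
Since $q_k(x,x)\sim k$, a point lying in only finitely many $U_k$ belongs to
$T(a)$. Weighting the law of $X_k(x)$ by the density of $\mu_k$ at $x$ shifts it
by $a\,q_k(x,x)$. Together with (D), this gives
\[
\E{\mu_n(U_k)}=\E{\mu_k(U_k)}\le2\e^{-\sqrt k/2},\qquad n\ge k.
\]
Hence $R_n=I(\mu_n)+\sum_{k\le n}\mu_n(U_k)$ has bounded expectation, and
$\liminf_nR_n<\infty$ almost surely by Fatou's lemma.

Fix an outcome with $W>0$ and $\liminf_nR_n<\infty$; the rest of the proof is
deterministic. Pass to a subsequence along which $R_n\le R<\infty$ and $\mu_n$
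converges weakly on the compact set $Q$ to a measure $\mu$. Then $\mu(Q)=W$, and
$\mu(V)\le\liminf\mu_n(V)$ for every relatively open $V$. In particular
$\sum_k\mu(U_k)\le R$. By Borel--Cantelli, $\mu$ is carried by $T(a)$.

\smallskip\noindent
{\bf Step 3 (the thick points have no small cover).}
Suppose that $\mathcal H^\beta(T(a)\cap Q)=0$, and let $\delta>0$. Cover
$T(a)\cap Q$ by small open balls, and cover the part of each ball in $Q$ by at
most $2^d$ dyadic cubes of comparable size. In this way we find a relatively open
$V\supseteq T(a)\cap Q$ covered by a family $\mathcal C\subseteq\cD$ with
$\sum_{B\in\mathcal C}\ell_B^\beta\le\delta$. Along the subsequence, H\"older's
inequality gives
\[
\mu_n(V)\le\sum_{B\in\mathcal C}\mu_n(B)
\le I(\mu_n)^{1/p}\Bigl(\sum_{B\in\mathcal C}\ell_B^\beta\Bigr)^{1-1/p}
\le R^{1/p}\delta^{1-1/p}.
\]
So $W=\mu(V)\le R^{1/p}\delta^{1-1/p}$, which is false for small $\delta$.
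Therefore $\dim_H T(a)\ge\beta$ almost surely. Let $\beta\uparrow d-a^2/2$ along a
sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The interval $[\e^{-n-1},\e^{-n}]$ meets at most three of the intervals
$[2^{-N},2^{-N+1}]$. For $\eps$ in it, Claim~\ref{cl:osc} gives
$X_\eps(x)-X_{\e^{-n}}(x)=\mathrm O(\sqrt n)$, uniformly in $x\in Q$. By (B), the
set \eqref{eq:thick} is then the set of thick points of the sequence
$X_{\e^{-n}}$. Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

The $2^{dN}$ Gaussian variables $Z_B$, $B\in\cD_N$, have bounded variances. A
union bound and Borel--Cantelli give $\max_{B\in\cD_N}|Z_B|=\mathrm O(\sqrt N)$
almost surely. Claim~\ref{cl:osc}, applied to $Z$, turns this into
\[
\sup_{x\in Q}|Z_\eps(x)|=\mathrm O\left(\sqrt{\log(1/\eps)}\right)
\qquad\text{as }\eps\to0.
\]
By (B), the limit in \eqref{eq:thick} equals $a$ for one cut-off exactly when it
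does for the other. \qed

\end{document}
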